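# Short proofs of the Durand–Roueff theorems on Hilbert space-valued time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Roueff proved that the sample autocovariance operators of an ergodic, square-integrable, Hilbert space-valued process converge almost surely in trace norm. We prove this from the scalar Birkhoff theorem and one Cauchy–Schwarz estimate. We also prove their existence criterion for FIARMA processes by a short dilation argument, which extends it from normal memory operators to all bounded ones. Finally, we give short proofs of their periodogram, prediction and estimation theorems, without the normality and Sobolev-type assumptions.

## 1. Results and previous work

Throughout, $H$ is a separable complex Hilbert space and $x\otimes y=\langle\cdot,y\rangle x$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The trace and Hilbert–Schmidt classes are $\mathcal S_1$ and $\mathcal S_2$. For a stationary process $(X_t)_{t\in\mathbb Z}$ in $H$, put $\mu=\mathbb EX_0$, $\bar X_n=\frac1n\sum_{k=1}^nX_k$, and

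$$
\Gamma(h)=\mathbb E\,(X_h-\mu)\otimes(X_0-\mu),\qquad
\hat\Gamma_n(h)=\frac1n\sum_{1\le k,\,k+h\le n}(X_{k+h}-\bar X_n)\otimes(X_k-\bar X_n).
$$

The main theorem, stated in the introduction of [1], is the following.

**Theorem A** ([1, Theorem 1.1]). *Let $(X_t)$ be stationary and ergodic, with $\mathbb E\|X_0\|^2<\infty$. Then $\|\hat\Gamma_n(h)-\Gamma(h)\|_1\to0$ almost surely, for every $h\in\mathbb Z$.*

The central result of [1] on fractionally integrated ARMA (FIARMA) processes is a necessary and sufficient condition for their existence [1, Theorem 3.4]. It is contained in Theorem B below. Sections 2 and 3 prove Theorems A and B independently of each other.

### Known proofs of Theorem A

Durand and Roueff deduce Theorem A from a uniform limit theorem for periodograms [1, §§5.3–5.4]. They construct a weighted Hilbert space carrying the process, and prove a compactness result in $\mathcal S_1$ using Banach–Alaoglu and polar decomposition. They then use Arzelà–Ascoli and Fejér approximation. The shortcut mentioned in their §5.4 still needs the weighted space and the compactness result.

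The shortest other route I know is to quote Mourier's ergodic theorem for separable Banach spaces ([3]; see [4, §4.2]). One applies it in $\mathcal S_1$ to $X_{k+h}\otimes X_k$, and again in $H$ to handle the sample mean. For independent data, the Banach space strong law is used in $\mathcal S_1$ in [5, Lemma B.1]. For ergodic data, [6, §3] uses a vector ergodic theorem to obtain Hilbert–Schmidt convergence.

That route puts the whole infinite-dimensional step inside the quoted theorem. Written out, it needs the separability of $\mathcal S_1$, the Bochner integral, and approximation by simple functions in $L^1(\Omega;\mathcal S_1)$ and $L^1(\Omega;H)$.

### Known proofs of the existence criterion

Scalar memory parameters in $(-1/2,1/2)$ were treated in [7]. For normal memory operators, the only proof I know is [1, §5.1]. It constructs jointly measurable integral kernels and expands them in power series. Two separate minimal-index arguments then exclude cancellation between the terms.

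### What is new

1. **A direct proof of Theorem A.** We project the data onto finitely many coordinates. Projection commutes with centering and with time shifts, so one estimate controls the entire centered estimator. The proof needs no compactness, spectral theory, Bochner integration or vector ergodic theorem, and does not even use convergence of $\bar X_n$ in $H$. It also applies without strict stationarity (Remark 1).

2. **A dilation proof of the existence criterion.** The relevant integrability condition is preserved by $f(\lambda)\mapsto f(\lambda/2)$. Taylor monomials are eigenvectors of this map with distinct eigenvalues, so they cannot cancel. This gives a criterion for every bounded memory operator.

3. **Short proofs of Theorems 4.2, 4.3, 4.4 and 4.6 of [1], under weaker hypotheses** (Section 4).

Several ingredients are classical. Estimate (2) below is a cross-covariance form of a truncation bound for positive trace-class operators, known as the gentle measurement lemma [8]. Controlling a remainder by Birkhoff's theorem is also part of the usual proof of Mourier's theorem. The Fejér argument in §4.1 follows Hannan [9], as does [1]. The multiplier in §4.2 is a standard Hardy space device.

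## 2. Proof of Theorem A

We use two textbook facts.

* **Birkhoff's theorem.** If $(X_t)$ is stationary and ergodic and the scalar variables $\zeta_k=u(X_k,X_{k+h})$ are integrable, then $\frac1n\sum_{k=1}^n\zeta_k\to\mathbb E\zeta_0$ a.s.
* **The trace norm formula.** For a bounded operator $C$, we have $\|C\|_1=\sup\sum_j|\langle Cu_j,v_j\rangle|$. The supremum is over finite orthonormal families $(u_j)$ and $(v_j)$.

**The estimate.** Let $f,g$ be square-integrable $H$-valued functions on a measure space. Define $C=\int f\otimes g$ by $\langle Cu,v\rangle=\int\langle u,g\rangle\langle f,v\rangle$. The Cauchy–Schwarz and Bessel inequalities give

$$
\|C\|_1\le\int\|f\|\,\|g\|\le\|f\|_{L^2}\|g\|_{L^2}. \tag{1}
$$

Let $P$ be an orthogonal projection and $Q=I-P$. Since $f\otimes g-Pf\otimes Pg=Qf\otimes g+Pf\otimes Qg$, we get

$$
\|C-PCP\|_1\le\|Qf\|_{L^2}\|g\|_{L^2}+\|f\|_{L^2}\|Qg\|_{L^2}. \tag{2}
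$$

**Proof of Theorem A.** Fix $h$ and omit it from the notation. Let $(e_i)$ be an orthonormal basis of $H$, and let $P$ project onto its first $m$ vectors (take $P=I$ if $m\ge\dim H$).

Both $\Gamma$ and $\hat\Gamma_n$ have the form $\int f\otimes g$. For $\hat\Gamma_n$, the measure gives mass $1/n$ to each index in the sum. Centering, or dropping terms, can only decrease a second moment. Hence (2) gives

$$
\begin{aligned}
\|\Gamma-P\Gamma P\|_1&\le 2\Big(\mathbb E\|X_0\|^2\;\mathbb E\|QX_0\|^2\Big)^{1/2}=:\varepsilon_m,\\
\|\hat\Gamma_n-P\hat\Gamma_nP\|_1&\le 2\Big(\frac1n\sum_{k=1}^n\|X_k\|^2\cdot\frac1n\sum_{k=1}^n\|QX_k\|^2\Big)^{1/2}.
\end{aligned}
$$

By Birkhoff's theorem, the second bound tends to $\varepsilon_m$ a.s.

The entry $\langle\hat\Gamma_ne_j,e_i\rangle$ is the lag-$h$ sample covariance of the scalar sequences $x_k=\langle X_k,e_i\rangle$ and $y_k=\langle X_k,e_j\rangle$. Multiply it out and apply Birkhoff's theorem to $x_k$, $y_k$ and $x_{k+h}\overline{y_k}$. This shows that it tends to $\langle\Gamma e_j,e_i\rangle$ a.s. So the finite matrix $P(\hat\Gamma_n-\Gamma)P$ tends to $0$.

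By the triangle inequality, almost surely,

$$
\limsup_{n\to\infty}\|\hat\Gamma_n-\Gamma\|_1\le2\varepsilon_m\qquad\text{for all }m.
$$

Finally, $\varepsilon_m\to0$ by dominated convergence. ∎

**Remark 1.** The same proof works for real $H$. It also works for any weakly stationary process for which the time averages of

$$
\langle X_k,e_i\rangle,\qquad \langle X_{k+h},e_i\rangle\overline{\langle X_k,e_j\rangle},\qquad \|X_k\|^2
$$

converge a.s. to their expectations, for all $i,j,h$. Indeed, $\|QX_k\|^2=\|X_k\|^2-\sum_{i\le m}|\langle X_k,e_i\rangle|^2$. Mourier's theorem, which requires strict stationarity, does not cover this case.

## 3. Existence of FIARMA processes

Spectral densities are taken with respect to $d\lambda/2\pi$. Consider a centered weakly stationary process with spectral density $gg^*$, where $g$ is $\mathcal S_2$-valued. The filter with transfer function $\Phi(\lambda)$, valued in the bounded operators, is defined on this process when $\int\|\Phi g\|_2^2\,d\lambda<\infty$. This is the standard domain of a filter [2], and the one used in [1].

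Let $Z$ be a white noise in $H$ with covariance $\Sigma\in\mathcal S_1$. Let $\phi,\psi$ be polynomials with bounded operator coefficients and $\phi(0)=\psi(0)=I$. Assume that $\phi$ is invertible on the unit circle. The associated ARMA process has spectral density $gg^*$, where

$$
g(\lambda)=\phi(e^{-i\lambda})^{-1}\psi(e^{-i\lambda})\Sigma^{1/2}.
$$

For a bounded operator $D$, put $w^D=\exp(D\log w)$, with the principal logarithm. The FIARMA process is obtained by applying the filter $(1-e^{-i\lambda})^{-D}$ to the ARMA process. Thus it exists exactly when

$$
\int_{-\pi}^{\pi}\big\|(1-e^{-i\lambda})^{-D}g(\lambda)\big\|_2^2\,d\lambda<\infty. \tag{3}
$$

Let $A_n$ be the $n$-th derivative at $0$ of $z\mapsto\phi(e^z)^{-1}\psi(e^z)$.

If $D$ is normal, take a unitary $U:H\to L^2(V,\xi)$, with $\xi$ $\sigma$-finite, such that $UDU^*$ is multiplication by a bounded function $d$. As in [1], put

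$$
\sigma_n^2(v)=\mathbb E|(UA_nZ_0)(v)|^2.
$$

Equivalently, $\sigma_n^2$ is the $\xi$-density of the finite measure $S\mapsto\mathbb E\|1_S\,UA_nZ_0\|^2$.

**Theorem B.** *For every bounded operator $D$, the FIARMA process exists if and only if*

$$
J_n:=\int_0^1\lambda^{2n}\big\|\lambda^{-D}A_n\Sigma^{1/2}\big\|_2^2\,d\lambda<\infty\qquad\text{for all }n\ge0.
$$

*If $D$ is normal, this is the condition of [1, Theorem 3.4]: for all $n\ge0$,*

$$
\operatorname{Re}d<n+\tfrac12\ \ \xi\text{-a.e. on }\{\sigma_n>0\},
\qquad
\int_{\{\operatorname{Re}d<n+1/2\}}\frac{\sigma_n^2}{1+2n-2\operatorname{Re}d}\,d\xi<\infty. \tag{4}
$$

**Proof.** Let $\mathcal E$ be the vector space of continuous functions $f:[-\pi,\pi]\to\mathcal S_2$ with

$$
\mathcal N(f):=\int_{-\pi}^\pi\big\||\lambda|^{-D}f(\lambda)\big\|_2^2\,d\lambda<\infty.
$$

The function $b(\lambda)=\log(1-e^{-i\lambda})-\log|\lambda|$ is bounded for $0<|\lambda|\le\pi$, and

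$$
(1-e^{-i\lambda})^{-D}=e^{-b(\lambda)D}\,|\lambda|^{-D}.
$$

The first factor and its inverse are uniformly bounded. So (3) says that $g\in\mathcal E$.

The Taylor monomials of $g$ at $0$ are $g_n(\lambda)=(-i\lambda)^nA_n\Sigma^{1/2}/n!$, and $J_n<\infty$ says that $g_n\in\mathcal E$. We must therefore show that $g\in\mathcal E$ if and only if every $g_n\in\mathcal E$.

*Truncation.* Fix an integer $N>\|D\|$. For $0<|\lambda|\le1$ we have $\||\lambda|^{-D}\|\le|\lambda|^{-N}$. Hence $\mathcal E$ contains every continuous function that is $O(|\lambda|^N)$ at $0$. In particular, it contains $g_n$ for $n\ge N$, and it contains $g-p$, where $p=g_0+\dots+g_{N-1}$. It remains only to show that $p\in\mathcal E$ implies $g_0,\dots,g_{N-1}\in\mathcal E$.

*Dilation.* Put $(Tf)(\lambda)=f(\lambda/2)$. The substitution $\lambda=2s$ gives

$$
\mathcal N(Tf)\le2\,\|2^{-D}\|^2\,\mathcal N(f),
$$

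so $T$ maps $\mathcal E$ into itself. Also $Tg_n=2^{-n}g_n$. Therefore, if $p\in\mathcal E$ and $n<N$,

$$
g_n=\Bigg(\prod_{0\le j<N,\ j\ne n}\frac{T-2^{-j}}{2^{-n}-2^{-j}}\Bigg)p\ \in\ \mathcal E .
$$

This proves the first assertion.

Now let $D$ be normal. Since $\|A\Sigma^{1/2}\|_2^2=\mathbb E\|AZ_0\|^2$ for bounded $A$, Tonelli's theorem gives

$$
J_n=\int_V\sigma_n^2(v)\int_0^1\lambda^{2n-2\operatorname{Re}d(v)}\,d\lambda\;\xi(dv).
$$

The inner integral equals $(1+2n-2\operatorname{Re}d(v))^{-1}$ if $\operatorname{Re}d(v)<n+\frac12$, and is infinite otherwise. So $J_n<\infty$ is exactly (4). ∎

## 4. Periodograms, prediction and estimation

This section is not needed for Theorems A and B. It shows that the machinery removed from their proofs is also unnecessary for the statistical results of [1].

### 4.1 Periodogram functionals

Let $X$ be as in Theorem A. Its spectral measure $\nu$ is the positive $\mathcal S_1$-valued measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with $\int e^{ih\lambda}d\nu=\Gamma(h)$. The expression $\int L\,d\nu\,R^*$ means $\int L\frac{d\nu}{d\tau}R^*\,d\tau$, where $\tau=\operatorname{Tr}\nu$. Define the periodogram measure by

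$$
d\nu_n=d_n(\lambda)\otimes d_n(\lambda)\,\frac{d\lambda}{2\pi},\qquad d_n(\lambda)=\frac1{\sqrt n}\sum_{k=1}^n(X_k-\bar X_n)e^{-ik\lambda}.
$$

Then $\int e^{ih\lambda}d\nu_n=\hat\Gamma_n(h)$.

**Theorem C.** *Let $\Theta$ be a compact metric space. Let $L,R$ be norm-continuous maps from $\Theta\times\mathbb T$ to the bounded operators from $H$ into a separable Hilbert space. Then, almost surely,*

$$
\sup_{\theta\in\Theta}\Big\|\int L(\theta,\cdot)\,d\nu_n\,R(\theta,\cdot)^*-\int L(\theta,\cdot)\,d\nu\,R(\theta,\cdot)^*\Big\|_1\to0.
$$

This contains Theorems 4.2 and 4.3 of [1], and removes assumptions (i)–(iii) of the latter.

**Proof.** We have

$$
\Big\|\int L\,d\nu_n\,R^*\Big\|_1\le\sup\|L\|\,\sup\|R\|\,\operatorname{Tr}\hat\Gamma_n(0),
$$

and likewise for $\nu$. The traces are a.s. bounded in $n$, so the conclusion is preserved under uniform limits of $L$ and $R$.

By uniform continuity, the Fejér means of $L$ and $R$ in $\lambda$ converge uniformly on $\Theta\times\mathbb T$. We may therefore assume that $L=\sum_jL_j(\theta)e^{ij\lambda}$ and $R=\sum_kR_k(\theta)e^{ik\lambda}$ are finite sums, with coefficients bounded in $\theta$. The difference is then

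$$
\sum_{j,k}L_j(\theta)\big(\hat\Gamma_n(j-k)-\Gamma(j-k)\big)R_k(\theta)^*,
$$

and Theorem A applies. ∎

### 4.2 The best linear predictor

We use the standard rules for filters [2, §§4.1–4.2]. Let $W$ have spectral density $gg^*$. The output $\Phi W$ is linear in $\Phi$ and has density $(\Phi g)(\Phi g)^*$. In particular,

$$
\mathbb E\|(\Phi W)_t\|^2=\int\|\Phi g\|_2^2\,\frac{d\lambda}{2\pi}.
$$

The filter $Ae^{-ik\lambda}$ gives $AW_{t-k}$, and composing filters multiplies their transfer functions. A function of $z$ acts as a filter through $z=e^{-i\lambda}$.

Let $\mathcal H_t^W$ be the closed span in $L^2(\Omega;H)$ of the variables $AW_s$, with $s\le t$ and $A$ bounded.

**Theorem D.** *Let $Y$ be a FIARMA process with bounded memory operator $D$, and with $\phi,\psi$ invertible on the closed unit disc. Put $F(z)=\psi(z)^{-1}\phi(z)(1-z)^D$. Then the filter $I-F$ is defined on $Y$, and the orthogonal projection of $Y_t$ onto $\mathcal H^Y_{t-1}$ is $((I-F)Y)_t$.*

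For normal $D$, this is [1, Theorem 4.4].

**Proof.** Let $G$ be operator-valued, holomorphic in the open disc, and norm-continuous on the closed disc minus $\{1\}$. Suppose that $\|G(z)\|=O(|1-z|^{-a})$ for some $a\ge0$. We claim that $(GW)_t\in\mathcal H_t^W$ whenever the filter $G$ is defined on a process $W$ with spectral density $gg^*$.

Take an integer $N>a$ and put

$$
w_\rho(z)=\Big(\frac{1-z}{1-\rho z}\Big)^N,\qquad0<\rho<1.
$$

The holomorphic function $w_\rho G$ extends continuously to the closed disc, so it is a uniform limit of polynomials. Hence $((w_\rho G)W)_t\in\mathcal H_t^W$. Moreover, $|w_\rho|\le2^N$, and $w_\rho(z)\to1$ as $\rho\uparrow1$ for $z\neq1$. Dominated convergence gives $\int|1-w_\rho|^2\|Gg\|_2^2\,d\lambda\to0$, which proves the claim.

By definition, $Y=F^{-1}Z$. So $F$ is defined on $Y$, and $FY=Z$. We have $\|(1-z)^{\pm D}\|=O(|1-z|^{-\|D\|})$ and $F(0)=I$. Thus the claim applies to $F^{-1}$ and to $(I-F)/z$.

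The first application gives $\mathcal H^Y_{t-1}\subset\mathcal H^Z_{t-1}$, so $Z_t\perp\mathcal H^Y_{t-1}$. The second gives $Y_t-Z_t\in\mathcal H^Y_{t-1}$. Hence the projection is $Y_t-Z_t=((I-F)Y)_t$. ∎

### 4.3 Estimating the predictor

Let $X$ be as in Theorem A and put $Y_t=X_t-\mu$. Let $(D_\theta,\phi_\theta,\psi_\theta)$ depend norm-continuously on $\theta$ in a compact metric space $\Theta$. The polynomials have bounded degrees, equal $I$ at $0$, and are invertible on the closed unit disc.

Assume either that $D_\theta=0$ for all $\theta$, or that $\operatorname{Re}D_\theta=(D_\theta+D_\theta^*)/2$ is positive and invertible for all $\theta$. These are the two models of [1]. (The displayed definition of $\mathcal N^\dagger$ in [1] omits positivity, but positivity is stated in the text and used in the proof there.)

Write $F_\theta(z)=\psi_\theta(z)^{-1}\phi_\theta(z)(1-z)^{D_\theta}=\sum_{k\ge0}a_k(\theta)z^k$. Define the residual, its risk and the empirical contrast by

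$$
r_t(\theta)=\sum_{k\ge0}a_k(\theta)Y_{t-k},\qquad \Lambda(\theta)=\mathbb E\|r_0(\theta)\|^2,\qquad \Lambda_n(\theta)=\operatorname{Tr}\int F_\theta\,d\nu_n\,F_\theta^*.
$$

Let $\Lambda^*$ be the minimum of $\Lambda$ and $\Theta^*$ its set of minimizers. The first step of the proof shows that these objects are well defined. For deterministic $m\in H$ and $\theta\in\Theta$, put

$$
\hat X_{n+1}(m,\theta)=m-\sum_{k=1}^na_k(\theta)(X_{n+1-k}-m),\qquad
\mathcal R_n(m,\theta)=\mathbb E\|X_{n+1}-\hat X_{n+1}(m,\theta)\|^2.
$$

**Theorem E.** *Let $\hat\theta_n$ be estimators with $\Lambda_n(\hat\theta_n)-\inf_\Theta\Lambda_n\to0$ a.s. Then*

$$
\operatorname{dist}(\hat\theta_n,\Theta^*)\to0\quad\text{and}\quad\mathcal R_n(\bar X_n,\hat\theta_n)\to\Lambda^*\qquad\text{a.s.}
$$

*If all $\theta\in\Theta^*$ give the same predictor $Y_0-r_0(\theta)$ in $L^2$, then also*

$$
\mathbb E\|X_{n+1}-\hat X_{n+1}(\bar X_n,\hat\theta_n)\|^2\to\Lambda^*.
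$$

This is [1, Theorem 4.6] without normality and without its assumptions (i)–(iii).

**Proof.** *Summability.* We first show that $b_k=\sup_\theta\|a_k(\theta)\|$ is summable. The $k$-th coefficient of $(1-z)^D$ is $\prod_{j=1}^k(I-(I+D)/j)$. In the second model, compactness gives $\operatorname{Re}D_\theta\ge\delta I$ and $\|I+D_\theta\|\le M$ for some constants $\delta,M>0$. Expanding the square,

$$
\Big\|I-\frac{I+D_\theta}{j}\Big\|^2\le1-\frac{2(1+\delta)}j+\frac{M^2}{j^2}\le\exp\Big(-\frac{2(1+\delta)}j+\frac{M^2}{j^2}\Big).
$$

So these coefficients are $O(k^{-1-\delta})$, uniformly in $\theta$. In the first model they vanish for $k\ge1$.

By compactness again, the functions $\psi_\theta^{-1}\phi_\theta$ are holomorphic and uniformly bounded on a common disc of radius greater than $1$. By Cauchy's estimates, their coefficients decay geometrically, uniformly in $\theta$. Convolving the two bounds gives $B:=\sum_kb_k<\infty$.

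Each $a_k$ is continuous, being a polynomial in $D_\theta$ and the coefficients of $\phi_\theta,\psi_\theta$. Hence $\theta\mapsto(a_k(\theta))_k$ is continuous into $\ell^1$. It follows that $F_\theta(e^{-i\lambda})$, defined by its series, is jointly continuous. Likewise, $\Lambda$ is continuous and $\theta\mapsto r_t(\theta)$ is a.s. continuous.

*Consistency.* Expanding the series gives $\Lambda(\theta)=\operatorname{Tr}\int F_\theta\,d\nu\,F_\theta^*$. By Theorem C, $\Lambda_n\to\Lambda$ uniformly, a.s. Hence $\Lambda(\hat\theta_n)\to\Lambda^*$, and compactness gives $\operatorname{dist}(\hat\theta_n,\Theta^*)\to0$ a.s.

*Risk.* By Birkhoff's theorem and Theorem A,

$$
\|\bar X_n-\mu\|^2=\frac1n\sum_{k=1}^n\|Y_k\|^2-\operatorname{Tr}\hat\Gamma_n(0)\to0\qquad\text{a.s.}
$$

The averages on the right are uniformly integrable and dominate the left side. So $\bar X_n\to\mu$ in $L^2$ as well. Since $a_0=I$, we have, for all $m$ and $\theta$,

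$$
\|X_{n+1}-\hat X_{n+1}(m,\theta)-r_{n+1}(\theta)\|\le B\|m-\mu\|+\sum_{k>n}b_k\|Y_{n+1-k}\|. \tag{5}
$$

The last sum tends to $0$ in $L^2$. Therefore

$$
|\mathcal R_n(m,\theta)^{1/2}-\Lambda(\theta)^{1/2}|\le B\|m-\mu\|+o(1),
$$

uniformly in $(m,\theta)$. This gives $\mathcal R_n(\bar X_n,\hat\theta_n)\to\Lambda^*$ a.s.

*The last assertion.* Fix $\theta^*\in\Theta^*$. By (5), it suffices to show that $r_{n+1}(\hat\theta_n)-r_{n+1}(\theta^*)\to0$ in $L^2$. By stationarity, continuity and the separability of $\Theta^*$, almost surely $r_t(\theta)=r_t(\theta^*)$ for all $t$ and all $\theta\in\Theta^*$. Put

$$
\delta_n=\min_{\theta\in\Theta^*}\sum_k\|a_k(\hat\theta_n)-a_k(\theta)\|.
$$

Then $\delta_n\to0$ a.s. Comparing $\hat\theta_n$ with a minimizing $\theta$ gives

$$
\|r_{n+1}(\hat\theta_n)-r_{n+1}(\theta^*)\|\le\sum_k\min(\delta_n,2b_k)\,\|Y_{n+1-k}\|.
$$

Each term tends to $0$ in $L^2$, because the variables $\|Y_t\|^2$ are uniformly integrable. The $k$-th term has $L^2$ norm at most $2b_k\|Y_0\|_{L^2}$, which is summable. So the whole sum tends to $0$ in $L^2$. ∎
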